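\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\hvarphi}{\hat{\varphi}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Connecting toric manifolds through one polytope path]
{A short proof that toric manifolds are connected by conical
K\"ahler-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Datar, Guo, Song and Wang proved that any two toric conical K\"ahler-Einstein
manifolds of the same dimension lie on a Gromov-Hausdorff continuous path of such
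manifolds. We give a shorter proof, which includes the existence of the metrics
and their smooth dependence on the parameter. It uses neither weak factorization
nor pluripotential theory, and the path visits only one auxiliary manifold.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section{Introduction}

A toric manifold seldom carries a smooth K\"ahler-Einstein metric. It has to be
Fano, and then, by the theorem of Wang and Zhu \cite{WZ}, such a metric exists
exactly when the anticanonical polytope has its barycenter at the origin. Both
obstructions disappear once cone singularities along the toric divisors are
allowed. Building on \cite{WZ} and on Donaldson's account of it \cite{D}, conical
solutions were constructed by Legendre \cite{L}, Song and Wang \cite{SW}, Berman
and Berndtsson \cite{BB}, and Datar, Guo, Song and Wang \cite{DGSW}. The last
paper also shows that in each dimension these metrics form a path-connected
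space. Our purpose is to give a simpler proof of that result.

All toric manifolds below are projective, and their open orbits are identified
with $M=(\CC^*)^n$. We write $\mathcal K_c(X)$ for the set of smooth toric conical
K\"ahler metrics on $X$ with cone angles in $(0,2\pi]$; see Definition
\ref{def:conical}. A metric $\omega\in\mathcal K_c(X)$ is K\"ahler-Einstein if
$\Ric(\omega)=\alpha\omega+[D]$ for a constant $\alpha$ and an effective toric
$\RR$-divisor $D$.

\begin{theorem}[{\cite[Theorem 1.3]{DGSW}}]\label{main}
Let $X_0,X_1$ be toric manifolds of dimension $n$, with K\"ahler-Einstein metrics
$\omega_0\in\mathcal K_c(X_0)$ and $\omega_1\in\mathcal K_c(X_1)$. They are the
ends of a family $(X_t,\omega_t)$, $t\in[0,1]$, of $n$-dimensional toric manifolds
with K\"ahler-Einstein metrics $\omega_t\in\mathcal K_c(X_t)$, such that
\begin{enumerate}
\item $t\mapsto (X_t,\omega_t)$ is continuous in the Gromov-Hausdorff topology;
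\item $\omega_t$ is piecewise smooth in $t$ on $(\CC^*)^n$.
\end{enumerate}
\end{theorem}

Here (2) means that $t\mapsto\omega_t$ is continuous in $C^\infty_{loc}(M)$ and is
smooth away from finitely many times. As in \cite{DGSW}, what is proved at a time
where the manifold changes is $C^\infty_{loc}$ convergence. Our family has only
two exceptional times, and $X_t$ is one fixed manifold between them.

The proof in \cite{DGSW}, which is the only one we know, uses the weak
factorization theorem to reduce to a single blow-down. The metrics are produced by
two successive continuity methods. The blow-down is then described by a degenerate
complex Monge-Amp\`ere equation, which is estimated by pluripotential theory and
Tsuji's trick, and distances are compared by a lemma of Gromov. We make three
changes.

\begin{itemize}
\item We prove that the solution depends continuously on its polytope, whatever
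happens to the fan. The limit is identified by the integral identity
\eqref{identity}. A Minkowski interpolation can therefore replace weak
factorization, and no degenerate complex equation appears.

\item We construct the metrics by one continuity method, which deforms a measure
on the polytope and starts at an explicit solution. Its $C^0$ estimate takes a few
lines and also controls the change of fan. Its openness step also gives
smoothness in $t$.

\item Conservation of angular momentum shows that almost every geodesic of the
limit misses the divisors. This replaces Gromov's lemma and the area estimates for
tubular neighborhoods.
\end{itemize}

Several ingredients are due to others. Pelayo and Santos \cite{PS} use Minkowski
segments to connect Delzant polytopes. The deformation of the measure and the
study of its linearization follow Donaldson \cite[\S3]{D}, and the use of vertex
charts for real cone angles follows \cite{L,SW}. The $C^0$ estimate is a variant
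of those in \cite{WZ,D,BB,K}. Jubert and Pan \cite[\S3]{JP} observed that the
Chern-Lu inequality handles arbitrary weights. Klartag \cite{K} proved a global
Hessian bound for the toric K\"ahler-Einstein equation, and deduced the continuity
of its solution from the uniqueness theorem of \cite{CK}; we prove the cases we
need directly. Geodesic convexity and the use of volume comparison to find dense
compact sets are as in \cite{DGSW}.

No result of \cite{DGSW} is used, and no existence, uniqueness or stability
theorem for Monge-Amp\`ere equations is quoted. We take for granted toric
resolution of singularities, the Guillemin-Abreu description of toric metrics, the
Chern-Lu inequality, standard elliptic theory, and the Myers and Bishop-Gromov
comparison arguments.

\section{Preliminaries}

\subsection{Toric manifolds and polytopes}\label{sec:polytopes}

Polytopes are open and bounded, and their vertices need not be rational. A
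polytope $P$ is \emph{Delzant} if its normal fan $\Sigma$ is the fan of a toric
manifold $X$. We then write
$$P=\{x\in\RR^n \mid l_j(x)>0,\ j=1,\dots,N\},\qquad l_j(x)=v_j\cdot x+l_j(0),$$
where the $v_j$ are the primitive generators of the rays of $\Sigma$, and we let
$D_j\subset X$ be the corresponding divisors. The support function
$h_P(\rho)=\sup_{x\in P}x\cdot\rho$ is additive under Minkowski sums, and the
normal fan of a sum is the common refinement of the normal fans.

The fan of a projective toric variety has a refinement that is smooth and
projective \cite[Theorem 11.1.9]{CLS}. Applying this to the fan of $P_0+P_1$, we
see that \emph{for any two Delzant polytopes $P_0,P_1$ there is a Delzant polytope
whose fan refines both of theirs.}

\subsection{Conical metrics and their potentials}\label{sec:metrics}

On $M$ we use the coordinates $\rho_i=\log|z_i|^2$ and $\theta_i=\arg z_i$.
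``Invariant'' always refers to the action of $(S^1)^n$. A function $\varphi(\rho)$
with $\nabla^2\varphi>0$ defines a K\"ahler form $\omega_\varphi=\ddbar\varphi$,
with metric and Ricci form
\begin{equation}\label{metric}
g_\varphi=\varphi_{ij}\big(\tfrac12 d\rho_i\,d\rho_j+2\,d\theta_i\,d\theta_j\big),
\qquad \Ric(\omega_\varphi)=-\ddbar\log\det\nabla^2\varphi .
\end{equation}
Its volume form is $\det\nabla^2\varphi\,d\rho\,d\theta$. We put
$x=\nabla\varphi(\rho)$ and let $u(x)=x\cdot\rho-\varphi(\rho)$ be the Legendre
transform. Upper indices denote inverse Hessians, so that $u^{ij}=\varphi_{ij}$.

A maximal cone of $\Sigma$, viewed as a set $\sigma$ of $n$ indices, gives a chart
$U_\sigma\cong\CC^n$ of $X$ with coordinates $\zeta_j$, $j\in\sigma$, in which
$D_j=\{\zeta_j=0\}$. Given $\beta\in(0,\infty)^N$, we introduce variables $w_j$
with $|w_j|=|\zeta_j|^{\beta_j}$. Thus
$$\rho=\sum_{j\in\sigma}\beta_j^{-1}v_j\log|w_j|^2 .$$

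\begin{definition}[\cite{SW}]\label{def:conical}
A smooth toric conical K\"ahler metric with cone angles $2\pi\beta_j$ is a
K\"ahler current on $X$ which has, on each $U_\sigma$, an invariant potential that
is smooth and strictly plurisubharmonic as a function of $w\in\CC^n$.
\end{definition}

Such a metric is locally the pull-back, by a branch of $w_j=\zeta_j^{\beta_j}$, of
a smooth invariant K\"ahler metric $\tilde g$ on $\CC^n$. On overlaps the
$w$-charts are related by local biholomorphisms, namely monomials with real
exponents, so the condition at a point can be checked in any one chart.

We recall the Guillemin-Abreu description \cite{G,A}. For real cone angles see
\cite[\S2]{L} and \cite{SW}; in each chart they amount to a linear change of
$\rho$.

\begin{itemize}
\item[(G1)] If $\omega_\varphi$ is a smooth toric conical metric, then
$\nabla\varphi$ is a diffeomorphism onto a Delzant polytope $P$ with fan $\Sigma$.
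The potential on $U_\sigma$ is $\varphi^\sigma=\varphi-q_\sigma\cdot\rho$, where
$q_\sigma$ is the vertex belonging to $\sigma$. The map
$x\mapsto(|w_j|^2)_{j\in\sigma}$ is a diffeomorphism from
$\overline P\setminus\bigcup_{k\notin\sigma}\{l_k=0\}$ to $[0,\infty)^n$, and the
invariant functions that are smooth in all $w$-charts are the elements of
$C^\infty(\overline P)$. The function $u$ is bounded, and $(u^{ij})$ is smooth on
$\overline P$ and annihilates $v_k$ along $\{l_k=0\}$.

\item[(G2)] For any Delzant $P$ and any $\beta$, the function
$\sum_j\beta_j^{-1}(l_j\log l_j-l_j)$ is the Legendre transform of the potential
of such a metric, with polytope $P$ and cone angles $2\pi\beta_j$.
\end{itemize}

In a $w$-chart the chain rule gives
\begin{equation}\label{chart}
\det\nabla^2\varphi=\det(\varphi^\sigma_{w_j\bar w_k})
\prod_{j\in\sigma}\beta_j^2|w_j|^2,
\qquad l_j(\nabla\varphi)=\beta_j\,w_j\,\varphi^\sigma_{w_j}\quad(j\in\sigma).
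\end{equation}

\begin{definition}
Let $P$ be a Delzant polytope containing $0$, and put $\beta_j=l_j(0)$. We call
$\varphi$ \emph{admissible} for $P$ if $\omega_\varphi$ is a smooth toric conical
metric with cone angles $2\pi\beta_j$ and $\nabla\varphi(\RR^n)=P$. Equivalently,
for every $\sigma$ the function
\begin{equation}\label{admissible}
\varphi^\sigma=\varphi+\sum_{j\in\sigma}\log|w_j|^2
\end{equation}
is smooth and strictly plurisubharmonic on $\CC^n$.
\end{definition}

Translations of $\rho$ preserve admissibility. For admissible $\varphi$ the
difference $\varphi-h_P$ is bounded, so $e^{-\varphi}$ decays exponentially and
integration by parts gives
\begin{equation}\label{moments}
\int_{\RR^n}\nabla\varphi\;e^{-\varphi}d\rho=0,\qquad
\int_{\RR^n}(\rho\cdot\nabla\varphi-n)\,e^{-\varphi}d\rho=0 .
\end{equation}

\begin{lemma}\label{lem:KE}
The K\"ahler-Einstein metrics in $\mathcal K_c(X)$ are the forms
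$\alpha^{-1}\omega_\varphi$, where $\alpha>0$, $\varphi$ is admissible for a
Delzant polytope $P$ with fan $\Sigma$ and with all $l_j(0)\in(0,1]$, and
\begin{equation}\label{KE}
\det\nabla^2\varphi=e^{-\varphi}.
\end{equation}
The barycenter of $P$ is then $0$.
\end{lemma}

\begin{proof}
Suppose $\Ric(\omega_\phi)=\alpha\omega_\phi$ on $M$. Then
$\log\det\nabla^2\phi+\alpha\phi$ is affine. If $\alpha\le0$, then
$\det\nabla^2\phi$ dominates the exponential of an affine function, and the volume
is infinite. So $\alpha>0$, and adding an affine function to $\alpha\phi$ gives a
solution $\varphi$ of \eqref{KE}. By \eqref{chart} and \eqref{KE}, the function
$\varphi+\sum_{j\in\sigma}\log|w_j|^2$ is smooth on $\CC^n$. It is a potential for
$\alpha\tilde g$, so $\varphi$ is admissible. The barycenter vanishes by
\eqref{moments}. Conversely, \eqref{chart}, \eqref{KE} and the Poincar\'e-Lelong
formula give $\Ric(\omega_\varphi)=\omega_\varphi+\sum_j(1-\beta_j)[D_j]$.
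\end{proof}

To vary the angles, we place all the $w$-charts on one compact manifold. Fix a
Delzant polytope $\{y\mid m_j(y)>0\}$ with fan $\Sigma$. Let $Y$ be its symplectic
toric manifold, with action-angle coordinates $(y,\theta)$. It is covered by charts
$Y_\sigma$ with coordinates $\eta_j=\sqrt{m_j(y)}\,e^{\sqrt{-1}\arg\zeta_j}$,
$j\in\sigma$. Given $\beta$, identify the open orbit with $M$ by the gradient of
the function in (G2),
$$\rho=\sum_{j=1}^N\beta_j^{-1}v_j\log m_j(y).$$
Invariant functions do not depend on $\arg w_j$, so for them we may take
$\arg w_j=\arg\zeta_j$. Writing $v_k=\sum_{j\in\sigma}c_{jk}v_j$, we get
\begin{equation}\label{Y}
w_j=\eta_j\prod_{k\notin\sigma}m_k(y)^{c_{jk}\beta_j/2\beta_k}.
\end{equation}
By (G1) and (G2) this is a diffeomorphism $Y_\sigma\to\CC^n$, and it depends
smoothly on $\beta$. In particular, an invariant function is smooth in all
$w$-charts exactly when it is smooth on $Y$.

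\subsection{Geodesics and comparison theorems}

Let $g$ be a smooth toric conical metric, and let $z$ lie on $D_1,\dots,D_k$ and
on no other toric divisor. At $w(z)$ the inner product $\tilde g$ is invariant
under rotation of each of $w_1,\dots,w_k$. Freezing its coefficients there gives
\begin{equation}\label{cone}
g=(1+o(1))\,g_C\ \text{ near } z,\qquad
C=C_1\times\dots\times C_k\times\RR^{2n-2k},
\end{equation}
where $C_j$ is the flat two-dimensional cone of angle $2\pi\beta_j$. Hence the
completion of $(M,g)$ is $X$, and it is a compact length space.

\begin{lemma}\label{lem:geod}
Let $g$ be a smooth toric conical metric and let $p\in M$.
\begin{enumerate}
\item For $\xi$ outside finitely many hyperplanes of $T_pM$, the geodesic
$\exp_p(t\xi)$ exists in $M$ for all $t$.
\item If all cone angles are at most $\pi$, then $p$ is joined to every point of
$M$ by a minimizing geodesic contained in $M$.
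\end{enumerate}
\end{lemma}

\begin{proof}
(1) The Killing field $K_j=v_j\cdot\partial_\theta$ has no zeros on $M$, and its
length tends to $0$ at $D_j$. The angular momentum $g(\dot\gamma,K_j)$ is constant
along a geodesic $\gamma$. If $\gamma$ leaves $M$ in finite time, it converges to
a point of some $D_j$, and so $\xi\perp K_j(p)$.

(2) Take a unit speed shortest path $\gamma$ in $X$ between two points of $M$.
Suppose it first leaves $M$ at $z=\gamma(0)\in D_1$. Write $C=C_1\times C'$ in
\eqref{cone}, put $A=(A_1,A')=\gamma(-\ep)$ and $B=(B_1,B')=\gamma(\ep)$, and let
$|\cdot|$ be the distance to the vertex. Two rays of $C_1$ make an angle of at
most $\pi/2$, so
$$d_C(A,B)^2\le |A_1|^2+|B_1|^2+(|A'|+|B'|)^2\le 2|A|^2+2|B|^2-|A_1|^2 .$$
Both $d_C(A,B)^2$ and $2|A|^2+2|B|^2$ equal $4\ep^2+o(\ep^2)$. Therefore
$|w_1(\gamma(-\ep))|=o(\ep)$.

For small negative times, a branch of $w_j=\zeta_j^{\beta_j}$ takes $\gamma$ to a
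geodesic of the smooth metric $\tilde g$. It stays in a compact set, so it extends
smoothly to time $0$, where we have just shown it to be tangent to $\{w_1=0\}$.
This hyperplane is the fixed set of a circle of isometries, hence totally
geodesic. So it contains the geodesic, and $\gamma$ had left $M$ before time $0$,
a contradiction.
\end{proof}

Suppose that the angles are at most $\pi$ and that $\Ric(g)=g$ on $M$. By (2),
$\exp_p$ maps the star-shaped set of initial vectors of minimizing geodesics
$[0,1]\to M$ onto $M$. This is the only use of completeness in the theorems of
Myers and Bishop-Gromov. Hence the diameter is at most $\delta=\pi\sqrt{2n-1}$, the
Jacobian of $\exp_p$ is at most $1$ on that set, and
\begin{equation}\label{BG}
\Vol B(p,\ep)\ge(\ep/\delta)^{2n}\Vol(M)\qquad(p\in M,\ 0<\ep\le\delta).
\end{equation}

\section{Existence of toric conical K\"ahler-Einstein metrics}

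\subsection{The continuity path and its linearization}

Let $P$ be a Delzant polytope containing $0$. For $V\in C^\infty(\overline P)$,
consider the equation
\begin{equation}\label{W}
\det\nabla^2\varphi=e^{-\varphi+V(\nabla\varphi)} .
\end{equation}
It says that $\nabla\varphi$ pushes $e^{-\varphi}d\rho$ forward to the measure
$\mu=e^{-V}dx$ on $P$. By \eqref{chart} and \eqref{admissible}, \emph{every}
admissible $\varphi$ solves \eqref{W} for some $V\in C^\infty(\overline P)$, and
by \eqref{moments} the resulting $\mu$ has barycenter $0$. In this section we
prove the converse.

\begin{proposition}\label{prop:exist}
If $e^{-V}dx$ has barycenter $0$, then \eqref{W} has an admissible solution.
\end{proposition}

Let $\hvarphi$ be the admissible potential given by (G2), and let $\hat V$ be its
weight. We use the path
\begin{equation}\label{path}
e^{-V_s}=(1-s)e^{-\hat V}+s\,e^{-V},\qquad s\in[0,1].
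\end{equation}
All these measures have barycenter $0$, and $\hvarphi$ is a solution at $s=0$. We
extend $V$ and $\hat V$ to bounded smooth functions on $\RR^n$.

The linearization of \eqref{W} at an admissible solution is $L+1$, where
$$L=\varphi^{ij}\partial_{\rho_i}\partial_{\rho_j}
-V_i(\nabla\varphi)\,\partial_{\rho_i}.$$
In each $w$-chart, $L$ acts on invariant functions as the complex Laplacian of
$\tilde g$ plus a smooth vector field. Using an invariant partition of unity, we
regard $L$ as the restriction to invariant functions of an invariant elliptic
operator on $Y$, with smooth coefficients and no term of order zero.

Differentiating \eqref{W} gives $Lx_k=-x_k$. The cofactor matrix of
$\nabla^2\varphi$ is divergence free, so
$Lf=e^{\varphi}\partial_{\rho_i}(e^{-\varphi}\varphi^{ij}\partial_{\rho_j}f)$. In
the variables $x$ these two facts become
\begin{equation}\label{Lx}
Lf=u^{ij}f_{ij}-x\cdot\nabla f=e^V\partial_i\big(e^{-V}u^{ij}f_j\big).
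\end{equation}
Since $(u^{ij})$ annihilates the normal along each facet, there is no boundary
term in
\begin{equation}\label{IBP}
\int_P\big(h\,Lf+u^{ij}f_ih_j\big)\,d\mu=0,\qquad f,h\in C^\infty(\overline P).
\end{equation}

\begin{lemma}\label{lem:kernel}
The kernel of $L+1$ on $C^\infty(\overline P)$ is the space $\Lambda$ of linear
functions of $x$.
\end{lemma}

\begin{proof}
Suppose $Lf+f=0$. Differentiating in $x_k$ gives
$Lf_k=u^{ia}u^{jb}u_{abk}f_{ij}$. Apply \eqref{IBP} to $f_k$ and $h=u^{kl}f_l$,
and sum over $k$. The two terms containing third derivatives of $u$ cancel,
leaving
$$\int_P u^{ij}u^{kl}f_{ik}f_{jl}\,d\mu=0 .$$
So $f$ is affine. For affine $f$ we have $Lf+f=f(0)$, which proves the lemma.
\end{proof}

The next lemma lets the weight and the polytope move together.

\begin{lemma}\label{lem:open}
Let $P_s=\{v_j\cdot x+\beta_j(s)>0\}$ be Delzant polytopes with a fixed fan, where
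the $\beta_j(s)$ are smooth and positive. Let $V_s(x)$ be smooth in $(s,x)$, and
suppose that $e^{-V_s}dx$ has barycenter $0$ on $P_s$ for every $s$. If \eqref{W}
has an admissible solution at $s_0$, then for $s$ near $s_0$ it has admissible
solutions $\varphi_s$, smooth in $(s,\rho)$, with $\nabla\varphi_s(0)=0$.
\end{lemma}

\begin{proof}
Use the charts \eqref{Y} with $\beta=\beta(s)$, and write
$\varphi=\psi-\sum_{j=1}^N\log m_j(y)$, with $\psi$ an invariant function on $Y$.
Then $\varphi^\sigma-\psi$ is a known function on $Y_\sigma$, smooth jointly with
$s$. So $\varphi$ is admissible for $P_s$ exactly when $\psi$ is smooth and
$(s,\psi)$ satisfies a $C^2$-open positivity condition. Let $\psi_0$ correspond to
the given solution. By \eqref{chart} and \eqref{admissible},
$$F(s,\psi,b)=\log\det\nabla^2\varphi+\varphi-V_s(\nabla\varphi)
-b\cdot\nabla\varphi,\qquad b\in\RR^n,$$
is a second order differential expression in $\psi$ that is smooth on all of $Y$.
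Near $(s_0,\psi_0,0)$ it therefore defines a smooth map
$\RR\times C^{2,1/2}\times\RR^n\to C^{0,1/2}$, where the H\"older spaces consist
of invariant functions on $Y$. Its derivative in $(\psi,b)$ at that point is
\begin{equation}\label{dF}
(f,b)\longmapsto Lf+f-b\cdot x .
\end{equation}

By the maximum principle and Schauder theory, $L-1$ is invertible, so $L+1$ is
Fredholm of index zero. Its kernel is $\Lambda$, by elliptic regularity and Lemma
\ref{lem:kernel}. By \eqref{IBP} its image lies in, and hence equals, the
$L^2(\mu)$-orthogonal complement $\Lambda^\perp$. Thus \eqref{dF} is an
isomorphism when $f$ is restricted to $\Lambda^\perp$. The implicit function
theorem gives solutions of $F(s,\psi_s,b_s)=0$, and by elliptic regularity
$\psi_s$ is smooth on $Y$, jointly with $s$.

By \eqref{moments}, the measure $e^{-V_s-b_s\cdot x}dx$ has barycenter $0$ on
$P_s$. So does $e^{-V_s}dx$, and hence
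$$\int_{P_s}(b_s\cdot x)\big(1-e^{-b_s\cdot x}\big)e^{-V_s}dx=0 .$$
The integrand is positive where $b_s\cdot x\ne0$, so $b_s=0$. Finally, the minimum
point of $\varphi_s$ is nondegenerate and so depends smoothly on $s$. We translate
it to the origin.
\end{proof}

\subsection{A priori estimates and proof of Proposition \ref{prop:exist}}

The constant in the following estimate does not depend on the fan.

\begin{lemma}\label{lem:C0}
Suppose that $B(0,1/R)\subset P\subset B(0,R)$ and $|V|\le R$. If $\varphi$ is an
admissible solution of \eqref{W} with $\nabla\varphi(0)=0$, then
$$\sup_{\RR^n}|\varphi-h_P|\le\sup_P|u|\le C(n,R).$$
\end{lemma}

\begin{proof}
The first inequality holds because $\varphi(\rho)=\sup_P(x\cdot\rho-u)$. Since
$\varphi$ is convex with minimum at $0$, for all $\xi,\rho\in\RR^n$ we have
$$\xi\cdot\nabla\varphi(\rho)\le
\varphi(\xi)-\varphi(0)+\rho\cdot\nabla\varphi(\rho),$$
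and the right side is nonnegative. So we may replace the left side by its positive
part. Average over $\rho$ with respect to $e^{-\varphi}d\rho$ and use
\eqref{moments}. This gives
$$c|\xi|\le\frac1{\mu(P)}\int_P(\xi\cdot x)_+\,d\mu
\le\varphi(\xi)-\varphi(0)+n\le R|\xi|+n$$
with $c=c(n,R)>0$. The mass $\int e^{-\varphi}d\rho=\mu(P)$ lies between two
positive constants, so $|u(0)|=|\varphi(0)|\le C$. It follows that
$$\int_P|\nabla u|^{n+1}d\mu=\int_{\RR^n}|\rho|^{n+1}e^{-\varphi}d\rho\le C .$$
Morrey's inequality on the convex set $P$, whose constant depends only on $n$ and
$R$, now bounds $u$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
The set of $s\in[0,1]$ for which \eqref{W} is solvable with the weight
\eqref{path} contains $0$, and it is open by Lemma \ref{lem:open}. To see that it
is closed, let $\varphi$ be a solution with $\nabla\varphi(0)=0$. We drop $s$ from
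the notation; all constants are independent of it.

The function $\psi=\varphi-\hvarphi$ is smooth on $Y$. It is uniformly bounded by
Lemma \ref{lem:C0}, and $|\nabla\psi|\le\operatorname{diam}P$. By \eqref{W}, the
ratio $\det\nabla^2\varphi/\det\nabla^2\hvarphi$ lies between two positive
constants. Hence the trace $S=\varphi^{ij}\hvarphi_{ij}$, which is smooth on $Y$,
is at least some $c>0$.

The metric $g_{\hvarphi}$ has bounded curvature, being smooth in the $w$-charts.
So the Chern-Lu inequality (\cite{Lu}; see \cite[\S7]{R}) gives
$$\varphi^{ij}(\log S)_{ij}\ge
S^{-1}\varphi^{ik}\varphi^{jl}R_{kl}\hvarphi_{ij}-CS,$$
where $R_{kl}=\varphi_{kl}-V_{ab}\varphi_{ak}\varphi_{bl}-V_a\varphi_{akl}$ is the
Ricci form of $\omega_\varphi$. Here $V$ is differentiated in $x$ and everything
else in $\rho$. We compute
$$\varphi^{ik}\varphi^{jl}R_{kl}\hvarphi_{ij}
=S-V_{ab}\hvarphi_{ab}+V_aS_a-V_a\varphi^{ij}\hvarphi_{aij}.$$
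The $\hvarphi_{ab}$ are bounded. Each $\hvarphi_a$ is smooth on $Y$, so
$\pm\ddbar\hvarphi_a\le C\omega_{\hvarphi}$ and the last term is $O(S)$. The term
$V_aS_a$ supplies the first order part of $L$. Using $S\ge c$, we obtain
$$L\log S\ge-C_1S,\qquad L\psi=n-S-V_a\psi_a\le C-S .$$
Thus $L\big(\log S-(C_1+1)\psi\big)\ge S-C$ on $M$, and by continuity on $Y$. The
maximum principle gives $S\le C$. With the bound on the determinants, this yields
$C^{-1}\omega_{\hvarphi}\le\omega_\varphi\le C\omega_{\hvarphi}$.

On compact subsets of a $w$-chart, $\varphi^\sigma$ and its Laplacian are now
bounded, so $\varphi^\sigma$ is bounded in $C^{1,1/2}$. By \eqref{chart} and
\eqref{W}, $\log\det(\varphi^\sigma_{w_j\bar w_k})$ is then bounded in
$C^{0,1/2}$. For a smooth plurisubharmonic function, bounds on the function, on
its Laplacian and on a H\"older norm of this logarithm imply an interior
$C^{2,\gamma}$ bound for some $\gamma>0$. This is the Evans-Krylov estimate in the
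form \cite[Theorem 1.1]{W}. Schauder estimates bound all higher derivatives. So a
sequence of solutions has a subsequence converging to an admissible solution.
\end{proof}

\section{Connecting toric conical K\"ahler-Einstein manifolds}

\subsection{Reduction of Theorem \ref{main} to continuity in the polytope}

Call a Delzant polytope \emph{centered} if its barycenter is $0$. By Proposition
\ref{prop:exist} with $V=0$, a centered polytope has an admissible solution of
\eqref{KE}. We call the solution \emph{normalized} if $\nabla\varphi(0)=0$, which
can be arranged by a translation.

\begin{proposition}\label{prop:conv}
Let $P_\nu$ and $P$ be centered Delzant polytopes, with arbitrary fans, such that
$P_\nu\to P$ in the Hausdorff distance. Let $\varphi_\nu$ and $\varphi$ be
normalized solutions for them.
\begin{enumerate}
\item $\varphi_\nu\to\varphi$ in $C^\infty_{loc}(\RR^n)$.
\item If the cone angles of the $g_{\varphi_\nu}$ are at most $\pi$, then the
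completions of $(M,g_{\varphi_\nu})$ converge to that of $(M,g_\varphi)$ in the
Gromov-Hausdorff topology.
\end{enumerate}
\end{proposition}

Taking $P_\nu=P$ shows that the normalized solution is unique, and we denote it by
$\varphi_P$. Direct substitution gives, for $\lambda>0$,
\begin{equation}\label{scale}
\varphi_{\lambda P}(\rho)=\varphi_P(\lambda\rho)-2n\log\lambda .
\end{equation}
This dilation multiplies all cone angles by $\lambda$. We first deduce the theorem
from the proposition.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lem:KE}, for $i=0,1$ we have
$\omega_i=\alpha_i^{-1}\ddbar\varphi_{P_i}(\rho-a_i)$, where $P_i$ is centered,
$\alpha_i>0$ and $a_i\in\RR^n$. As in Section \ref{sec:polytopes}, choose a
Delzant polytope $Q$ whose fan $\Sigma$ refines those of $P_0$ and $P_1$. For
$s\in[0,1]$, let $P_s$ be the translate with barycenter $0$ of
$$(1-s)P_0+sP_1+s(1-s)Q .$$
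This is a Hausdorff continuous path from $P_0$ to $P_1$. For $0<s<1$ the sum has
fan $\Sigma$, and its vertices are polynomial in $s$. Hence the numbers
$\beta_j(s)=h_{P_s}(-v_j)$ are smooth, positive and bounded on $(0,1)$. Fix
$\kappa\in(0,1)$ with $\kappa\beta_j(s)\le1/2$ for all $j$ and $s$.

Let $\Pi_t$, $t\in[0,1]$, be the path of centered Delzant polytopes with three
legs
$$\lambda P_0\ \ (\lambda:1\to\kappa),\qquad \kappa P_s\ \ (s:0\to1),\qquad
\lambda P_1\ \ (\lambda:\kappa\to1).$$
Let $X_t$ be the toric manifold of $\Pi_t$. Interpolate the $\alpha_i$ and the
$a_i$ linearly, and set
$$\omega_t=\alpha_t^{-1}\ddbar\varphi_{\Pi_t}(\rho-a_t).$$
The cone angles are at most $2\pi$ on the outer legs, and at most $\pi$ in the
interior of the middle leg. By Lemma \ref{lem:KE}, $\omega_t$ is a
K\"ahler-Einstein metric in $\mathcal K_c(X_t)$. The translation by $a_t$ does not
change the isometry class, and $\alpha_t$ only rescales the metric. So it suffices
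to check (1) and (2) for the potentials $\varphi_{\Pi_t}$.

On the outer legs, smoothness follows from \eqref{scale}. In the variable
$\rho'=\lambda\rho$ the metric is
$$\varphi_{ij}(\rho')\big(\tfrac12d\rho'_i\,d\rho'_j
+2\lambda^2d\theta_i\,d\theta_j\big),$$
with $\varphi=\varphi_{P_0}$ or $\varphi_{P_1}$. This family is continuous in the
bi-Lipschitz sense, hence in the Gromov-Hausdorff sense.

On the middle leg, Lemma \ref{lem:open} with $V_s=0$ and uniqueness give
smoothness for $0<s<1$. Proposition \ref{prop:conv} gives continuity for
$0\le s\le1$, both in $C^\infty_{loc}(M)$ and in the Gromov-Hausdorff topology.
\end{proof}

\subsection{Convergence and proof of Proposition \ref{prop:conv}}

\begin{proof}[Proof of (1)]
\textbf{Step 1: compactness.} Choose $R$ with
$B(0,1/R)\subset P_\nu\subset B(0,R)$ for all $\nu$. By Lemma \ref{lem:C0}, the
Legendre transforms $u_\nu$ are uniformly bounded, and the $\varphi_\nu$ are
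locally uniformly bounded. Let $\phi=\varphi_\nu$ and let $e$ be a unit vector.
Differentiating \eqref{KE} gives $L\phi_e=-\phi_e$ and
$L\phi_{ee}\ge-\phi_{ee}$, so
$$L(\phi_{ee}+\phi_e^2)\ge\phi_{ee}-2\phi_e^2 .$$
The function $\phi_{ee}+\phi_e^2$ is smooth on the compact manifold $Y$ attached
to the fan of $P_\nu$. At its maximum $\phi_{ee}\le2R^2$, and therefore
$\phi_{ee}\le3R^2$ everywhere. So \eqref{KE} is uniformly elliptic on compact
subsets of $\RR^n$, independently of $\nu$. By the Evans-Krylov and Schauder
estimates, $\{\varphi_\nu\}$ is precompact in $C^\infty_{loc}(\RR^n)$.

\medskip
\noindent\textbf{Step 2: an identity.} Let $u$ and $u'$ be the Legendre transforms
of admissible solutions of \eqref{KE} for any two polytopes with
$\overline P\subset P'$. On $P$ put
$$E(u,u')=u^{ij}u'_{ij}-n-\log\frac{\det\nabla^2u'}{\det\nabla^2u}.$$
This is the sum of $\tau-1-\log\tau$ over the eigenvalues $\tau$ of
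$(\nabla^2u)^{-1}\nabla^2u'$. So $E\ge0$, with equality only where the Hessians
agree. Equation \eqref{KE} reads $\log\det\nabla^2u=x\cdot\nabla u-u$, and
likewise for $u'$. With $L$ the operator \eqref{Lx} of $u$, we get
$$E(u,u')=Lu'+(x\cdot\nabla u-n)+(u'-u).$$
The first term integrates to zero by \eqref{IBP}, since
$u'\in C^\infty(\overline P)$. The second does so by \eqref{moments}. Hence
\begin{equation}\label{identity}
\int_PE(u,u')\,dx=\int_P(u'-u)\,dx .
\end{equation}

\medskip
\noindent\textbf{Step 3: the limit.} Now let $u$ be the Legendre transform of the
given $\varphi$. The function $\varphi(\lambda\rho)-2n\log\lambda$ is an
admissible solution for $\lambda P$, with Legendre transform
$u^\lambda(x)=u(x/\lambda)+2n\log\lambda$. Choose $\lambda=\lambda_\nu<1$ tending
to $1$, with $\lambda\overline P\subset P_\nu$ and
$\overline{P_\nu}\subset\lambda^{-1}P$. Applying \eqref{identity} to both
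inclusions gives
\begin{equation}\label{squeeze}
\int_{\lambda P}E(u^\lambda,u_\nu)\,dx\le\int_{\lambda P}(u_\nu-u^\lambda)\,dx
+\int_{P_\nu}(u^{1/\lambda}-u_\nu)\,dx\longrightarrow0 .
\end{equation}
Indeed, $|u_\nu|\le C$, the volume of $P_\nu\setminus\lambda P$ tends to $0$, and
$\int_{\lambda P}u^\lambda dx$ is continuous in $\lambda$.

Let $\varphi_\infty$ be a subsequential limit from Step 1. It solves \eqref{KE},
so $\nabla\varphi_\infty$ is a diffeomorphism onto a connected open set
$\Omega\subset P$ containing $0$. Along the subsequence, $u_\nu$ converges in
$C^\infty_{loc}(\Omega)$ to the Legendre transform $u_\infty$ of $\varphi_\infty$.
By \eqref{squeeze}, $\nabla^2u_\infty=\nabla^2u$ on $\Omega$. Both gradients
vanish at $0$, so $\nabla u_\infty=\nabla u$ on $\Omega$. Inverting these maps
gives $\nabla\varphi_\infty=\nabla\varphi$ on $\RR^n$, and then
$\varphi_\infty=\varphi$ by \eqref{KE}.
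\end{proof}

\begin{proof}[Proof of (2)]
Write $g_\nu,g$ for the metrics and $d_\nu,d$ for their distances. By (1),
$g_\nu\to g$ in $C^\infty_{loc}(M)$, so the $d_\nu$ are equicontinuous on compact
subsets of $M\times M$. The total volumes $(2\pi)^n\Vol(P_\nu)$ converge to that
of $g$.

\medskip
\noindent\textbf{Step 1: $d_\nu\to d$ uniformly on compact sets.} It suffices to
prove pointwise convergence. Measuring a fixed curve gives
$\limsup d_\nu\le d$. Suppose that $\liminf d_\nu(p,q)<d(p,q)$. After passing to a
subsequence, there are a number $r$ and a compact neighborhood $B\subset M$ of $q$
such that
$$d_\nu(p,\cdot)\le r<d(p,\cdot)\quad\text{on }B,\text{ for all }\nu.$$
Let $A_\nu\subset T_pM$ be the set of initial vectors of the minimizing
$g_\nu$-geodesics $[0,1]\to M$ from $p$ to points of $B$. These vectors have
$g_\nu$-length at most $r$, so the $A_\nu$ lie in a fixed bounded set. By Lemma
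\ref{lem:geod}(2), the exponential map of $g_\nu$ takes $A_\nu$ onto $B$, with
Jacobian at most $1$. So the Lebesgue measures of the $A_\nu$ have a positive
lower bound.

It follows that the vectors lying in infinitely many $A_\nu$ form a set of
positive measure. By Lemma \ref{lem:geod}(1), this set contains a vector $\xi$
whose $g$-geodesic stays in $M$. On $[0,1]$ this geodesic is the limit of the
$g_\nu$-geodesics with the same initial vector, by continuous dependence for
ordinary differential equations. It therefore ends in $B$ and has length at most
$r$, a contradiction.

\medskip
\noindent\textbf{Step 2: a common dense set.} Given $0<\ep\le\delta$, choose a
compact set $K\subset M$ that is $\ep$-dense for $g$ and satisfies
$$\Vol_g(M\setminus K)<(\ep/\delta)^{2n}\Vol_g(M).$$
For large $\nu$ the same inequality holds for $g_\nu$. By \eqref{BG}, every
$g_\nu$-ball of radius $\ep$ centered in $M$ then meets $K$. So $K$ is $\ep$-dense
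in both completions. By Step 1, the upper limit of their Gromov-Hausdorff distance
is at most $2\ep$. Letting $\ep\to0$ finishes the proof.
\end{proof}

\section{Discussion}

Proposition \ref{prop:exist} also contains the existence statements of
\cite[Theorems 1.1 and 1.2]{DGSW}. Given a Delzant polytope $P$, a point
$\tau\in P$ and $\alpha>0$, apply it to $\alpha(P-\tau)$, with the linear weight
$V$ for which $e^{-V}dx$ has barycenter $0$. Then $\alpha^{-1}\omega_\varphi$ is a
K\"ahler-Ricci soliton in the class of $P$, with cone angles
$2\pi\alpha\,l_j(\tau)$. It is K\"ahler-Einstein when $\tau$ is the barycenter of
$P$.

The proof of Proposition \ref{prop:conv} never examines the divisors that are
contracted in the limit. This is why they need not come from blowing up smooth
centers. For the same reason, it gives no asymptotic expansion of $\omega_t$ at
the two times where the manifold changes, and we do not know how many one-sided
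derivatives in $t$ exist there.

\end{document}
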